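\documentclass[11pt,a4paper]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\title{A short proof of the density Tur\'an theorem\\ for multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\maketitle
\begin{abstract}
Pfender proved that for large $\ell$, an $\ell$-partite graph with density at least
$\frac{k-2}{k-1}$ between any two parts either contains a $K^k$ or belongs to an
explicit family of $(k-1)$-colorable graphs. We give a short, self-contained proof of this
theorem, including the description of the extremal graphs. The proof also shows that
$25(k-1)^4$ parts are enough to force a $K^k$ or a proper $(k-1)$-coloring.
\end{abstract}

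\section{Introduction}
Graphs are finite and simple, $K^k$ is the complete graph on $k\ge 3$ vertices, and
$[\ell]:=\{1,\ldots,\ell\}$. An $\ell$-partite graph $G$ comes with a partition of its
vertices into non-empty independent sets $V_1,\ldots,V_\ell$, its \emph{parts}. We write
$d_{ij}$ for the number of edges between $V_i$ and $V_j$ divided by $|V_i||V_j|$.
Let $d^k_\ell$ be the least number such that $\min_{i<j}d_{ij}>d^k_\ell$ forces a $K^k$.

Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} showed that $d^k_\ell$ tends to
$\frac{k-2}{k-1}$ as $\ell$ grows. Pfender showed that the limit is reached after finitely
many steps, and he described the graphs at the threshold by a class $\mathcal{G}^k_\ell$,
which we recall in Section~\ref{extreme}.

\begin{theorem}\label{pfender} \cite{P}
Let $\ell$ be sufficiently large in terms of $k$. Every $K^k$-free $\ell$-partite graph with
$d_{ij}\ge\frac{k-2}{k-1}$ for all $i\ne j$ is isomorphic to a member of $\mathcal{G}^k_\ell$.
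\end{theorem}

Narins and Tran~\cite{NT} extended Pfender's method to other forbidden graphs, and their
results give Theorem~\ref{pfender} for $\ell\ge k^{12k}$. We prove the following.

\begin{theorem}\label{main}
Let $\ell\ge 25(k-1)^4$. Every $K^k$-free $\ell$-partite graph with
$d_{ij}\ge\frac{k-2}{k-1}$ for all $i\ne j$ is $(k-1)$-colorable.
\end{theorem}

\begin{corollary}\label{cor}
If $\ell\ge 25(k-1)^4$, then $d^k_\ell=\frac{k-2}{k-1}$.
\end{corollary}

Theorem~\ref{pfender} follows in a few lines for all $\ell\ge\max\{25(k-1)^4,(k-1)!\}$.
The factorial appears only because $\mathcal{G}^k_\ell$ is not defined for smaller $\ell$.
We know of no earlier polynomial bound in Theorem~\ref{main} or Corollary~\ref{cor}.

The proof in~\cite{P} starts from the Erd\H{o}s--Simonovits stability theorem. With a chain
of five small constants, it shows that many individual parts are almost evenly colored,
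redistributes the exceptional vertices, and twice applies the pigeonhole principle to the
$(k-1)!$ orders of the colors. The discarded parts then need an argument of their own.
We work with one coloring throughout, a maximum cut, and have no exceptional vertices and no
small constants. The density condition becomes an inequality for inner products, a merging
argument (Lemma~\ref{merge}) selects the parts on which we count, and the same count
takes care of all other parts.

Several ingredients are borrowed. The plan of comparing monochromatic edges with missing
edges on a subfamily of the parts is Pfender's, and so is Lemma~\ref{structure}
(see also~\cite{NT}). Making such a comparison in a maximum cut is a familiar step in sharp
stability results; see~\cite{BCLLP,KRS} for work of this kind. Lemma~\ref{furedi} is due to
F\"uredi~\cite{F}, and Lemma~\ref{merge} rests on the classical bound for vectors with pairwise
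negative inner products~\cite{R}. We include proofs of all that we use.

\section{Extremal graphs}\label{extreme}
From now on, $r:=k-1\ge 2$. A \emph{coloring} of $G$ is any partition of $V(G)$ into $r$ possibly
empty classes $X_1,\ldots,X_r$. An edge is \emph{bad} if its ends have the same color.
A pair of vertices is \emph{missing} if they are non-adjacent, although they lie in
different parts and have different colors.

Let $\ell\ge r!$, and list the permutations of $[r]$ as $\pi_1,\ldots,\pi_{r!}$. Up to isomorphism,
Pfender's class $\mathcal{G}^k_\ell$ consists of the $\ell$-partite graphs that have a coloring
without bad edges such that, with $n_i^s:=|V_i\cap X_s|$,
\begin{enumerate}
\item $n_i^{\pi_i(1)}\ge\ldots\ge n_i^{\pi_i(r)}$ for $i\le r!$,
\item $n_i^1=\ldots=n_i^r$ for $i>r!$, and
\item all missing pairs lie inside $V_1\cup\ldots\cup V_{r!}$.
\end{enumerate}

Give each vertex $x\in V_i$ the weight $w(x):=1/|V_i|$, and each pair $xy$ the weight
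$w(x)w(y)$. The weight of a set of vertices or of pairs is the sum of the weights of its members.
Thus every part has weight $1$, and the edges between $V_i$ and $V_j$ have weight $d_{ij}$.

Given a coloring, let $b_{ij}$ and $m_{ij}$ be the weights of the bad edges and of the missing
pairs between $V_i$ and $V_j$, and let
$$
u_i:=\Bigl(w(V_i\cap X_1)-\tfrac1r,\ \ldots,\ w(V_i\cap X_r)-\tfrac1r\Bigr).
$$
These vectors lie in the $(r-1)$-dimensional space of vectors with coordinate sum $0$, and
$|u_i|^2=\sum_s w(V_i\cap X_s)^2-\frac1r\le 1$. The monochromatic pairs between $V_i$ and $V_j$
have weight $\frac1r+\ip{u_i}{u_j}$, so
\begin{equation}\label{identity}
d_{ij}=\tfrac{r-1}{r}-\ip{u_i}{u_j}-m_{ij}+b_{ij}.
\end{equation}
The condition $d_{ij}\ge\frac{r-1}{r}$ is therefore equivalent to
\begin{equation}\label{key}
\ip{u_i}{u_j}+m_{ij}\le b_{ij}.
\end{equation}

The next lemma reduces Theorem~\ref{pfender} to Theorem~\ref{main}.

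\begin{lemma}\label{structure}
Let $\ell\ge r!$. Every $r$-colorable $\ell$-partite graph with $d_{ij}\ge\frac{r-1}{r}$ for all
$i\ne j$ is isomorphic to a member of $\mathcal{G}^k_\ell$.
\end{lemma}

\begin{proof}
Take a coloring without bad edges. By~\eqref{key}, $\ip{u_i}{u_j}\le -m_{ij}\le 0$ for $i\ne j$.
In particular, no missing pair meets a part with $u_i=0$. To each part with $u_i\ne0$, assign a
permutation $\pi$ with $u_i(\pi(1))\ge\ldots\ge u_i(\pi(r))$. If two parts $V_i$ and $V_j$ received the
same $\pi$, then
$$
r\ip{u_i}{u_j}=\sum_{s<s'}\bigl(u_i(s)-u_i(s')\bigr)\bigl(u_j(s)-u_j(s')\bigr)>0,
$$
since no term is negative and the term of $\{\pi(1),\pi(r)\}$ is positive. So the assigned
permutations are distinct. Give index $p$ to the part that received $\pi_p$, if there is one, and
give the unused indices to the parts with $u_i=0$. Then conditions 1--3 hold.
\end{proof}

\section{Theorem~\ref{main}---complete subgraphs}\label{complete}
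We need two lemmas. The first is a weighted form of F\"uredi's theorem, with his proof, which
follows the degree majorization argument of Erd\H{o}s~\cite{E}.

\begin{lemma}\label{furedi} \cite{F}
Let $G$ be a $K^{r+1}$-free graph whose vertices have total weight $\ell$ and whose edges have
total weight $e$. Then in some coloring, the bad edges have weight at most $\frac{r-1}{2r}\ell^2-e$.
\end{lemma}

\begin{proof}
Let $R_1:=V(G)$. For $s=1,\ldots,r$, choose $x_s\in R_s$ such that $R_{s+1}:=N(x_s)\cap R_s$ has
maximum weight (if $R_s$ is empty, so is $R_{s+1}$). A vertex of $R_{r+1}$ would form a $K^{r+1}$
with $x_1,\ldots,x_r$. Hence the sets $X_s:=R_s\setminus R_{s+1}$ form a coloring, and
$$
\sum_{s}\sum_{x\in X_s}w(x)\,w(N(x)\cap R_s)\le\sum_s w(X_s)\,w(R_{s+1})
=\sum_{s<s'}w(X_s)\,w(X_{s'})\le\tfrac{r-1}{2r}\ell^2 .
$$
The left side counts the bad edges twice and all other edges once.
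\end{proof}

For vectors $u_1,\ldots,u_\ell$ and $I\subseteq[\ell]$, put
$$
u_I:=\sum_{i\in I}u_i\qquad\mbox{and}\qquad q(I):=\sum_{i,j\in I,\ i<j}\ip{u_i}{u_j}.
$$

\begin{lemma}\label{merge}
For any vectors $u_1,\ldots,u_\ell$ in a Euclidean space of dimension $r-1$, there is a set
$I\subseteq[\ell]$ with $|I|\ge\ell/r$ and $q(I)\ge0$.
\end{lemma}

\begin{proof}
Partition $[\ell]$ into as few sets $I$ with $q(I)\ge0$ as possible; the singletons show that such
partitions exist. No two of the sets can be merged, and $q(I\cup I')=q(I)+q(I')+\ip{u_I}{u_{I'}}$,
so the vectors $u_I$ have pairwise negative inner products. If there were more than $r$ of them, they
would be affinely dependent. Some vector $v$ would then be a convex combination of each of two
disjoint subfamilies, giving $\ip{v}{v}<0$. So there are at most $r$ sets, and we take the largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
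Note that $\sqrt\ell\ge 5r^2\ge 20$. Fix a coloring $X_1,\ldots,X_r$ for which the weight $B$ of the
bad edges is minimum. The edges of $G$ have weight $e\ge\frac{r-1}{r}\binom{\ell}{2}$, so
Lemma~\ref{furedi} gives
$$
B\le\tfrac{r-1}{2r}\ell^2-e<\tfrac{\ell}{2}.
$$
The pairs of vertices with different colors have weight at most $\frac{r-1}{2r}\ell^2$, and the edges
among them have weight $e-B$. So the non-adjacent ones, including those inside a part, have weight
less than $\ell$. This has the following consequence.
\begin{itemize}
\item[$(*)$] \emph{If $S\subseteq[r]$ and $W_s\subseteq X_s$ has weight at least $\sqrt\ell$ for each
$s\in S$, then some complete subgraph of $G$ has a vertex in each $W_s$.}
\end{itemize}
Indeed, pick a vertex from each $W_s$ independently, with probability proportional to its weight.
A given pair $xy$ is picked with probability at most $w(x)w(y)/\ell$, so the expected number of
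non-adjacent pairs picked is less than $1$.

For $I\subseteq[\ell]$, let $V_I:=\bigcup_{i\in I}V_i$, and call $I$ \emph{large} if
$|I|\ge\frac{\ell}{r}-r$. For any vertex $x$ of $G$, let $b(x)$ be the weight of the vertices joined to $x$ by
bad edges, and let $m_I(x)$ be the weight of the vertices $z\in V_I$ for which $xz$ is missing.

\begin{claim}\label{degree}
Every vertex $x$ has $b(x)<\sqrt\ell$.
\end{claim}
As $N(x)$ contains no $K^r$, $(*)$ gives a color $s$ with $w(N(x)\cap X_s)<\sqrt\ell$.
Moving $x$ to $X_s$ does not decrease $B$, so $b(x)\le w(N(x)\cap X_s)$.

\begin{claim}\label{edge}
If $I$ is large, then every bad edge $xy$ of $G$ has $m_I(x)+m_I(y)>2\sqrt\ell$.
\end{claim}
By~\eqref{key}, $|u_I|^2=\sum_{i\in I}|u_i|^2+2q(I)\le\ell+2B<2\ell$. Hence for every color $s$,
$$
w(V_I\cap X_s)=\frac{|I|}{r}+u_I(s)\ge\frac{\ell}{r^2}-1-\sqrt{2\ell}\ge(5-\sqrt2)\sqrt\ell-1 .
$$
As $N(x)\cap N(y)$ contains no $K^{r-1}$, $(*)$ gives a color $s$, other than that of $x$ and $y$, with
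$w(N(x)\cap N(y)\cap X_s)<\sqrt\ell$. Remove from $V_I\cap X_s$ these common neighbors and the two
parts containing $x$ and $y$. Each remaining vertex forms a missing pair with $x$ or with $y$, so
$$
m_I(x)+m_I(y)\ge(4-\sqrt2)\sqrt\ell-3>2\sqrt\ell .
$$

\begin{claim}\label{count}
If $I$ is large and $q(I)\ge0$, then $V_I$ contains no missing pair, and the vectors $u_i$ with $i\in I$ are
pairwise orthogonal.
\end{claim}
Let $B_I$ and $M_I$ be the weights of the bad edges and of the missing pairs inside $V_I$.
Summing~\eqref{key} gives $M_I\le B_I$. If $B_I>0$, then summing Claim~\ref{edge} over the bad
edges $xy$ inside $V_I$ and using Claim~\ref{degree}, we get
$$
2\sqrt\ell\,B_I<\sum_{xy}w(x)w(y)\bigl(m_I(x)+m_I(y)\bigr)
\le\sum_{x\in V_I}w(x)\,b(x)\,m_I(x)\le 2\sqrt\ell\,M_I ,
$$
a contradiction. So $B_I=M_I=0$. By~\eqref{key}, no term of $q(I)$ is positive, and so all of them
vanish. This proves Claim~\ref{count}.

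\medskip
Now take the set $I$ from Lemma~\ref{merge}. By Claim~\ref{count} its vectors are pairwise orthogonal,
so at most $r-1$ of them are non-zero. Therefore $J:=\{i\in[\ell]:u_i=0\}$ is large.
For every $j\in[\ell]$, the set $J\cup\{j\}$ is large and has $q(J\cup\{j\})=0$, so
Claim~\ref{count} shows that $m_J(x)=0$ for all $x\in V_j$. Thus $m_J$ vanishes on all of $G$, and by
Claim~\ref{edge} there is no bad edge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the proof above, any $i\in J$ has $d_{ij}\le\frac{r-1}{r}$ for all $j\ne i$, by~\eqref{identity}.
Hence $d^k_\ell\le\frac{r-1}{r}$. For the reverse inequality, take $|V_i\cap X_s|=1$ for all $i$ and $s$,
with no bad edges and no missing pairs. This graph is $K^k$-free, and all its densities equal
$\frac{r-1}{r}$.
\end{proof}

\section{Open problems}
For $\ell\ge25(k-1)^4$, Theorem~\ref{main} and~\eqref{key} identify the extremal graphs exactly:
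they are the graphs with a proper $(k-1)$-coloring in which $m_{ij}\le-\ip{u_i}{u_j}$ for all $i\ne j$.
We do not know the least number of parts for which this remains true. Is it linear in $k$?

For triangles, our argument needs $400$ parts. It does not recover the bound of $13$ that Pfender
obtains by a separate argument special to $k=3$, and it does not settle his question whether
$d^3_5=\frac12$.

Finally, Narins and Tran~\cite{NT} determined the graphs $H$ for which the corresponding threshold equals
$\frac{\chi(H)-2}{\chi(H)-1}$ once $\ell$ is large. Their proof uses the removal lemma. It would be
interesting to know whether a number of parts polynomial in $|H|$ is enough there as well.

\end{document}
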